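\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linktocpage]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\theoremstyle{remark}
\newtheorem{rems}[thm]{Remarks}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\GH}{\overset{GH}\longrightarrow}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\title[Stable norms and first Betti number rigidity]{Nonnegative Ricci curvature, stable norms, and first Betti number rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be an open $n$-manifold with $\Ric\ge 0$. Pan and Ye showed that $b_1(M)\le n-k$ whenever some asymptotic cone of $M$ properly contains a Euclidean $\R^{k-1}$, and that only flat manifolds attain this bound. We give a simpler proof by counting lattice points in an abelian cover. A single inequality yields the bound and, in the extremal case, shows that a stable norm is nondegenerate. Neither equivariant Gromov--Hausdorff convergence nor the Colding--Naber theory is used.
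\end{abstract}

\maketitle

\section{Introduction}

Nonnegative Ricci curvature bounds the first Betti number, and the extremal spaces are flat. For closed $n$-manifolds this is Bochner's theorem \cite{Bochner}: $b_1\le n$, with equality only for flat tori. Gromov \cite{Gromov} proved the inequality by counting deck transformations, a method that also allows slightly negative curvature.

An open (complete and noncompact) manifold spends some of its dimensions on growth at infinity. Anderson \cite{Anderson} showed that volume growth of order at least $k$ forces $b_1\le n-k$. The Calabi--Yau theorem \cite{Yau} provides this growth for $k=1$, and Ye \cite{Ye} proved that $b_1=n-1$ implies flatness. For larger $k$, volume growth does not give rigidity. Pan and Ye found a hypothesis that does, formulated in terms of \textit{asymptotic cones}, the pointed Gromov--Hausdorff limits of $(r_i^{-1}M,p)$ with $r_i\to\infty$. The purpose of this paper is to give a simpler proof of their theorem. Below, $\mathbb{M}^2$ is the open M\"obius band and $\T^b$ is a flat torus.

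\begin{mainthm}[Pan--Ye \cite{PY}]\label{thm:main}
Let $k\ge 1$, and let $M$ be an open $n$-manifold with $\Ric\ge 0$ that has an asymptotic cone properly containing a Euclidean $\R^{k-1}$. Then
$$b_1(M)\le n-k.$$
Equality holds exactly when $M$ is flat and isometric to one of the following:\\
(1) $\R^k\times\T^{n-k}$;\\
(2) $\R^{k-1}\times N^{n-k+1}$, with $N$ flat and diffeomorphic to $\mathbb{M}^2\times\T^{n-k-1}$.
\end{mainthm}

The proof in \cite{PY} takes an equivariant limit of a cover of $M$. It uses the Colding--Naber theorem that the limit group is a Lie group \cite{CN}, and builds a closed subgroup $\R^{b_1}$ in it by induction. It then takes a second equivariant limit at a regular point, supplied by the rectifiable dimension theorem of \cite{CN}, and compares topological and Hausdorff dimensions. In the equality case, lines are obtained from the metric cone structure of the limit and the splitting of its isometry group. The closed subgroup lemma of \cite{PY} is also used in later work on splitting covers \cite{CMS,HH}. For $k=1$, Ye's original argument \cite{Ye} is elementary. We know of no other proof for general $k$.

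\begin{rems}
The present proof uses none of the steps just listed.\\
(1) The inequality needs only Bishop--Gromov comparison and the Cheeger--Colding splitting theorem.\\
(2) The same two tools reduce flatness to a classical fact of Colding and Cheeger--Colding: a manifold with an asymptotic cone properly containing $\R^{n-1}$ is Euclidean (Corollary \ref{cor:euclid}). This fact involves no group action. It is the case $k=n$ of Theorem \ref{thm:main}, so every proof must include it, and the results behind it are quoted in \cite{PY} as well. The theory of noncollapsed limits enters only here.\\
(3) We do not assume that $\pi_1(M)$ or $H_1(M;\Z)$ is finitely generated.
\end{rems}

The idea is to run Anderson's count at the scales $r_i$ where the hypothesis holds. Write $b=b_1(M)$. Contracting a ball halfway towards the points of a $k$-dimensional grid shows that the volume of $M$ grows by a factor at least $cL^k$ between the radii $r_i$ and $Lr_i$. A maximal determinant selects a lattice $\Z^b$ of deck transformations whose spacing is comparable to $r_i$. Its rescaled displacement functions converge to a subadditive function $f$ on $\Z^b$, and volume comparison gives
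\begin{equation}\label{eq:key}
\#\{m\in\Z^b\mid f(m)<L\}\le CL^{n-k}\quad\text{for all large }L.
\end{equation}
Since $f$ grows at most linearly, $b\le n-k$. If $b=n-k$, then \eqref{eq:key} says that the unit ball of the stable seminorm of $f$ has finite volume, so this seminorm is a norm. A normed space is a union of lines. These lines and the lifted $\R^{k-1}$ span a proper subspace $\R^{n-1}$ in an asymptotic cone of the cover.

Several ingredients are borrowed. The comparison of orbit growth with volume growth is due to Anderson \cite{Anderson} and, in its two-sided form, to Ye \cite{Ye}. Passing to a subgroup with a prescribed spacing is Gromov's idea \cite[Lemma 5.19]{Gromov}; we select the subgroup by the determinant argument from Auerbach's lemma. See Zamora \cite{Zamora} for a related Betti number estimate under collapse. Lemma \ref{lem:volume} is in the spirit of the Calabi--Yau theorem. When all asymptotic cones split, related volume estimates were obtained by Ye \cite{Ye2} using limit measures. The stable norm is classical \cite[Section 8.5]{BBI}. Lifting lines to the cover and aiming for an $\R^{n-1}$-factor there follows \cite{PY}. What is new is the route to that factor through \eqref{eq:key}.

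\tableofcontents

\section{Preliminaries}

Throughout, $M$ is a complete $n$-manifold with $\Ric\ge 0$ and $p\in M$. Products carry the Pythagorean metric. Recall that midpoints in a product project to midpoints in each factor.

\subsection{Asymptotic cones}

Asymptotic cones are proper length spaces. If $(X,x)$ is an asymptotic cone of $M$ and $\lambda_j>0$, then $(\lambda_jX,x)$ subconverges, and a diagonal argument shows that the limit is again an asymptotic cone of $M$. This applies in particular to the tangent cones of $X$ at $x$.

We use the splitting theorem in its iterated form.

\begin{thm}[\cite{CC96}]\label{thm:split}
Every asymptotic cone $X$ of $M$ is isometric to a product $\R^s\times X'$ in which $X'$ contains no line.
\end{thm}

Every line of $X$ then lies in a slice $\R^s\times\{x'\}$. Hence an isometric embedding of a normed space into $X$ has its image in one slice, and it is affine because it preserves midpoints. In particular, if $X$ properly contains a Euclidean $\R^{k-1}$, then $X$ is the product of $\R^{k-1}$ with a length space that is not a point.

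The next results are needed only in the last step of the equality case.

\begin{thm}\label{thm:classical}
Let $(X,x)$ be a pointed Gromov--Hausdorff limit of complete $n$-manifolds $(M_i,p_i)$ with $\Ric\ge 0$.\\
(1) \cite[Section 3]{CC97} If $X$ has Hausdorff dimension greater than $n-1$, then the sequence is noncollapsing, that is, $\inf_i\vol B_1(p_i)>0$.\\
(2) \cite[Section 6]{CC97} If the sequence is noncollapsing, then any tangent cone of $X$ that splits off $\R^{n-1}$ is isometric to $\R^n$.\\
(3) \cite{Colding} If $\R^n$ is an asymptotic cone of $M$, then $M$ is isometric to $\R^n$.
\end{thm}

\begin{cor}\label{cor:euclid}
If an asymptotic cone $(X,x)$ of $M$ properly contains a Euclidean $\R^{n-1}$, then $M$ is isometric to $\R^n$.
\end{cor}

\begin{proof}
The space $X$ splits off $\R^{n-1}$ and contains the product of $\R^{n-1}$ with a segment, so its Hausdorff dimension is at least $n$. By (1) and (2), its tangent cones at $x$ are isometric to $\R^n$. They are asymptotic cones of $M$, so (3) applies.
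\end{proof}

\subsection{Volume comparison and covering spaces}

Put $V(R)=\vol B_R(p)$. For $x\in M$ and a compact set $K\subseteq M$, let $\mathrm{Mid}(x,K)$ be the compact set of all midpoints of minimal geodesics from $x$ to points of $K$. Off the cut locus of $x$, the map $\exp_x(v)\mapsto\exp_x(v/2)$ is injective, and its Jacobian is at least $2^{-n}$ by Bishop--Gromov comparison. Thus
\begin{equation}\label{eq:mid}
\vol\,\mathrm{Mid}(x,K)\ge 2^{-n}\,\vol K.
\end{equation}

Fix an integer $b$ with $0\le b\le b_1(M)=\dim H_1(M;\Q)$. There is a homomorphism $\pi_1(M,p)\to\Q^b$ whose image $\Gamma$ spans $\R^b$. Let $\pi:(\overline{M},\bar p)\to(M,p)$ be the Riemannian cover associated with its kernel. The deck group is $\Gamma$, which we write additively. Set
$$\ell(\gamma)=d(\bar p,\gamma\bar p),\qquad \Gamma(R)=\{\gamma\in\Gamma\mid \ell(\gamma)\le R\},\qquad \overline{V}(R)=\vol B_R(\bar p).$$
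The function $\ell$ is even and subadditive, and each $\Gamma(R)$ is finite.

We have the following inequalities \cite{Anderson,Ye}:
\begin{equation}\label{eq:cover}
\#\Gamma(R)\cdot V(R)\le\overline{V}(2R),\qquad \overline{V}(R)\le\#\Gamma(2R)\cdot V(R).
\end{equation}
Indeed, each $x\in B_R(p)$ has a lift $\bar x\in B_R(\bar p)$. The points $\gamma\bar x$ with $\gamma\in\Gamma(R)$ are distinct lifts in $B_{2R}(\bar p)$, while $\gamma\bar x\in B_R(\bar p)$ implies $\gamma\in\Gamma(2R)$. Integrating the number of lifts over $B_R(p)$ gives \eqref{eq:cover}.

\subsection{Flat manifolds}

The list in Theorem \ref{thm:main} comes from the following observation; compare \cite[Proposition 4]{Ye}.

\begin{prop}\label{prop:flat}
Suppose that $M$ is flat, $\pi_1(M)$ is abelian, and $b_1(M)=n-k$ with $k\ge 1$. If an asymptotic cone of $M$ contains a Euclidean $\R^{k-1}$, then $M$ is of type (1) or (2) in Theorem \ref{thm:main}.
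\end{prop}

\begin{proof}
Write $\Gamma=\pi_1(M)$ and $b=n-k$. By Bieberbach's theorem \cite[Section 5.4]{Ratcliffe}, $\Gamma$ preserves an affine subspace of $\R^n$ on which a subgroup of finite index acts as a full lattice of translations. Every element of $\Gamma$ commutes with this lattice, so it too translates the subspace. Hence $\Gamma$ is a lattice in $\R^b$, and
$$M=(\R^b\times\R^k)/\Gamma,\qquad \gamma\cdot(u,v)=(u+\gamma,\rho(\gamma)v),$$
for some homomorphism $\rho:\Gamma\to O(k)$.

Let $H$ be the closure of $\rho(\Gamma)$. For each $\epsilon>0$, finitely many elements $\rho(\gamma)$ are $\epsilon$-dense in $H$. As $\R^b/\Gamma$ is compact, there is a constant $C_\epsilon$ with
$$d(Hv,Hv')\le d_M([u,v],[u',v'])\le d(Hv,Hv')+\epsilon|v|+C_\epsilon.$$
So the only asymptotic cone of $M$ is $\R^k/H$, based at the origin.

This cone splits off $\R^{k-1}$. Represent the points $\pm1$ on the $\alpha$-th coordinate axis through the base point by unit vectors $v_\alpha^\pm\in\R^k$. From $d(Hv^+_\alpha,Hv^-_\alpha)=2$ we get $hv^+_\alpha=-v^-_\alpha$ for every $h\in H$, so $H$ fixes $v_\alpha^+$. The vectors $v_1^+,\dots,v_{k-1}^+$ have mutual distances $\sqrt2$ and are therefore orthonormal. Thus $\rho$ acts only on their orthogonal complement, by $\pm1$.

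If $\rho$ is trivial, then $M=\R^k\times\T^b$. Otherwise $M=\R^{k-1}\times N$ with $N=(\R^b\times\R)/\Gamma$. Take a basis $\gamma_1,\dots,\gamma_b$ of $\Gamma$ with $\rho(\gamma_1)=-1$. Adding $\gamma_1$ to the other basis elements where necessary, we arrange that $\rho(\gamma_\alpha)=1$ for $\alpha>1$. Linear coordinates in this basis give a diffeomorphism from $N$ to $\mathbb{M}^2\times\T^{b-1}$.
\end{proof}

\section{Volume growth and orbit growth}

This section contains the three lemmas behind the proof. The first converts a splitting at infinity into relative volume growth.

\begin{lem}\label{lem:volume}
Suppose that $(r_i^{-1}M,p)\GH(Z,z)=(\R^{k-1}\times Z',(0,z'))$ with $Z'$ noncompact. Then for each $L\ge 4k$ and all sufficiently large $i$,
$$V(Lr_i)\ge cL^k\,V(r_i),\qquad\text{where } c=2^{-n}(8k)^{-k}.$$
\end{lem}

\begin{proof}
Define $F:Z\to\R^k$ by $F(u,w)=(u,d(z',w))$. This map is continuous, and $|F(q)|=d(z,q)$. Let $J=\lfloor L/4k\rfloor$. For each $v$ in the grid $\{0,4,\dots,4(J-1)\}^k$ choose $x_v\in Z$ with $F(x_v)=2v$, which is possible because $Z'$ is an unbounded length space.

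We claim that any midpoint $q$ of $x_v$ and a point of $\overline{B_1}(z)$ satisfies
\begin{equation}\label{eq:grid}
|F(q)-v|\le 3/2.
\end{equation}
Write $v=(u,t)$, $x_v=(2u,w)$, $q=(u_1,w_1)$, and let $(u_0,w_0)$ be the point of $\overline{B_1}(z)$. Then $u_1=u+u_0/2$ and $d(w_0,w_1)=\frac12d(w_0,w)$. Since $d(z',w)=2t$, the triangle inequality gives $|d(z',w_1)-t|\le\frac32d(z',w_0)$. This proves \eqref{eq:grid}. Consequently, midpoints belonging to different grid points are distinct, and all of them lie in the open ball $B_L(z)$, as $|v|+3/2<4kJ\le L$.

Choose $x_{v,i}\in r_i^{-1}M$ converging to $x_v$, and put $K_{v,i}=\mathrm{Mid}(x_{v,i},\overline{B_{r_i}}(p))\subseteq M$. Limits of midpoints are midpoints. So for large $i$ the $J^k$ sets $K_{v,i}$ are pairwise disjoint and contained in $B_{Lr_i}(p)$. By \eqref{eq:mid}, each has volume at least $2^{-n}V(r_i)$. Finally, $J\ge L/8k$.
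\end{proof}

The second lemma converts relative volume growth into a bound on lattice points. We write $|m|_1=\sum_\alpha|m_\alpha|$ for $m\in\Z^b$.

\begin{lem}\label{lem:lattice}
For every sufficiently large $r$ there is a homomorphism $A:\Z^b\to\Gamma$ such that $\ell(Am)\le 8r|m|_1$ for all $m$, and
$$\#\{m\in\Z^b\mid \ell(Am)\le Lr\}\le(6L)^n\,\frac{V(r)}{V(Lr)}\quad\text{for all }L\ge1.$$
\end{lem}

\begin{proof}
For large $r$, the finite set $\Gamma(4r)$ spans $\R^b$. Choose $\gamma_1,\dots,\gamma_b\in\Gamma(4r)$ maximizing $|\det(\gamma_1,\dots,\gamma_b)|$, and define
$$Am=2\sum_\alpha m_\alpha\gamma_\alpha.$$
Subadditivity gives $\ell(Am)\le 8r|m|_1$. By Cramer's rule and maximality, every element of $\Gamma(4r)$ has all its coordinates in $[-1,1]$ with respect to the basis $\gamma_1,\dots,\gamma_b$. Hence $Am\notin\Gamma(4r)$ for $m\ne0$, and the sets $Am+\Gamma(2r)$, $m\in\Z^b$, are pairwise disjoint.

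Those with $\ell(Am)\le Lr$ lie in $\Gamma(R)$, where $R=(L+2)r$. By \eqref{eq:cover} and Bishop--Gromov comparison on $\overline{M}$, their number is at most
$$\frac{\#\Gamma(R)}{\#\Gamma(2r)}\le\frac{\overline{V}(2R)}{\overline{V}(r)}\cdot\frac{V(r)}{V(R)}\le(2L+4)^n\,\frac{V(r)}{V(Lr)}.$$
Since $2L+4\le 6L$, the lemma follows.
\end{proof}

The third lemma draws both conclusions from such a bound. For $v\in\R^b$, the integer part $\lfloor v\rfloor$ is taken coordinatewise.

\begin{lem}\label{lem:norm}
Let $f:\Z^b\to[0,\infty)$ be even and subadditive, and suppose that $\#\{m\mid f(m)<L\}\le CL^\kappa$ for all large $L$. Then $b\le\kappa$. If $b=\kappa$, then
$$\|v\|=\lim_{t\to\infty}t^{-1}f(\lfloor tv\rfloor)$$
defines a norm on $\R^b$.
\end{lem}

\begin{proof}
The function $v\mapsto f(\lfloor v\rfloor)$ is locally bounded. It is even and subadditive up to the additive error $D=\max_{\{0,1\}^b}f$. Fekete's lemma, applied to $t\mapsto f(\lfloor tv\rfloor)+D$, shows that the limit $\|v\|$ exists. It is a seminorm, since the error disappears in the limit.

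The open unit ball $U$ of this seminorm has positive Lebesgue measure. Each $v\in U$ belongs to $U_t=\{v\mid f(\lfloor tv\rfloor)<t\}$ for all large $t$, and $U_t$ is a union of at most $Ct^\kappa$ cubes of side $1/t$. By Fatou's lemma,
$$0<\vol\,U\le C\liminf_{t\to\infty}t^{\kappa-b}.$$
Thus $b\le\kappa$. If $b=\kappa$, then $U$ has finite volume, so it is not invariant under translation along any line. Therefore $\|v\|>0$ for $v\neq0$.
\end{proof}

\section{First Betti number and rigidity}

We now prove the estimate and reduce the equality case to Corollary \ref{cor:euclid}. Recall that $b\le b_1(M)$ is any nonnegative integer and that $\overline{M}$ is the corresponding cover.

\begin{thm}\label{thm:cover}
Suppose that an asymptotic cone of $M$ properly contains a Euclidean $\R^{k-1}$. Then $b\le n-k$. If $b=n-k$, then an asymptotic cone of $\overline{M}$ properly contains a Euclidean $\R^{n-1}$.
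\end{thm}

\begin{proof}
\textit{Step 1: the estimate.} The given cone is the product of $\R^{k-1}$ with a length space that is not a point. Replacing it by a tangent cone at its base point, we obtain $r_i\to\infty$ with
$$(r_i^{-1}M,p)\GH(Z,z)=(\R^{k-1}\times Z',(0,z')),\qquad Z'\text{ noncompact}.$$
Let $A_i$ be given by Lemma \ref{lem:lattice} for $r=r_i$, and put $f_i(m)=r_i^{-1}\ell(A_im)$. Since $f_i(m)\le8|m|_1$, we may assume that $f_i$ converges pointwise to an even and subadditive function $f$ on $\Z^b$. For $L\ge4k$, Lemmas \ref{lem:volume} and \ref{lem:lattice} give
$$\#\{f<L\}\le\liminf_{i\to\infty}\#\{f_i\le L\}\le 6^nc^{-1}L^{n-k}.$$
This is \eqref{eq:key}. By Lemma \ref{lem:norm}, $b\le n-k$.

From now on let $b=n-k$, and let $\|\cdot\|$ be the norm given by that lemma.

\smallskip
\textit{Step 2: a normed space in the fiber.} For each positive integer $j$, choose $i(j)\ge j$ so large that the following hold:
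\begin{itemize}
\item $|f_{i(j)}(m)-f(m)|\le1$ whenever $|m|_1\le j^2$;
\item the balls of radius $j^2$ about the base points of $r_{i(j)}^{-1}M$ and $Z$ are at pointed Gromov--Hausdorff distance at most $1$.
\end{itemize}
Set $R_j=jr_{i(j)}$. Along a subsequence,
$$(R_j^{-1}\overline{M},\bar p)\GH(Y,y),\qquad (R_j^{-1}M,p)\GH(X,x),$$
and the covering maps converge to a $1$-Lipschitz map $\pi:(Y,y)\to(X,x)$. Lifting minimal geodesics from $p$ shows that
\begin{equation}\label{eq:lift}
\text{every }w\in X\text{ has a preimage }\bar w\in Y\text{ with }d(y,\bar w)=d(x,w).
\end{equation}
By the second condition, $(X,x)$ is also the limit of $(j^{-1}Z,z)$. Hence $(X,x)=(\R^{k-1}\times X',(0,x'))$ with $X'$ noncompact.

Define $\iota_j:\R^b\to\Gamma\bar p$ by $\iota_j(v)=(A_{i(j)}\lfloor jv\rfloor)\,\bar p$. By the first condition,
$$R_j^{-1}d(\iota_j(v),\iota_j(v'))=j^{-1}f_{i(j)}\big(\lfloor jv\rfloor-\lfloor jv'\rfloor\big)\longrightarrow\|v-v'\|.$$
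Pass to a subsequence along which $\iota_j(v)$ converges for all $v\in\Q^b$, and extend the limit by continuity. We obtain an isometric embedding of $(\R^b,\|\cdot\|)$ into $Y$ that sends $0$ to $y$. Its image $P$ lies in $\pi^{-1}(x)$.

\smallskip
\textit{Step 3: counting lines.} Let $\sigma_1,\dots,\sigma_{k-1}$ be the coordinate axes of $\R^{k-1}\times\{x'\}$, with unit speed. By \eqref{eq:lift}, for each $T\in\R$ there is a segment of length $|T|$ from $y$ to a preimage of $\sigma_\alpha(T)$. It projects onto the unique segment from $x$ to $\sigma_\alpha(T)$. Letting $T\to\pm\infty$, we obtain a $1$-Lipschitz curve $\bar\sigma_\alpha:\R\to Y$ with $\bar\sigma_\alpha(0)=y$ and $\pi\circ\bar\sigma_\alpha=\sigma_\alpha$. It is a line because $\pi$ is $1$-Lipschitz.

Put $e_\alpha=\bar\sigma_\alpha(1)$ for $\alpha<k$. Using \eqref{eq:lift} again, choose $e_k\in Y$ at distance $1$ from $y$ such that $\pi(e_k)\in\{0\}\times X'$ is at distance $1$ from $x$. Projecting to $X$, we find
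\begin{equation}\label{eq:orth}
d(e_\alpha,P)\ge1,\qquad d(e_\alpha,\bar\sigma_\beta(\R))\ge1\qquad(\alpha\le k,\ \beta<k,\ \beta\ne\alpha).
\end{equation}

Split $Y$ as in Theorem \ref{thm:split}, and regard the Euclidean slice $E$ through $y$ as a vector space with origin $y$. By the discussion after that theorem, $P$ is a $b$-dimensional linear subspace of $E$, and each $\bar\sigma_\beta(\R)$ is the line $\R e_\beta\subseteq E$. A unit vector at distance at least $1$ from a linear subspace is orthogonal to it. So \eqref{eq:orth} shows that
$$W=P\oplus\R e_1\oplus\dots\oplus\R e_{k-1}$$
is an orthogonal sum, of dimension $b+k-1=n-1$. If $e_k$ belonged to $W$, then by \eqref{eq:orth} it would be a unit vector of $W$ orthogonal to all of $W$. Hence $e_k\notin W$, and $Y$ properly contains $W\cong\R^{n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:cover} applies to every nonnegative integer $b\le b_1(M)$, so $b_1(M)\le n-k$.

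Suppose that equality holds, and take $b=n-k$. By Theorem \ref{thm:cover} and Corollary \ref{cor:euclid} applied to $\overline{M}$, this cover is isometric to $\R^n$. Thus $M$ is flat and $\pi_1(M)=\Gamma$ is abelian. Proposition \ref{prop:flat} shows that $M$ is of type (1) or (2).

Conversely, manifolds of both types are homotopy equivalent to $\T^{n-k}$, so their first Betti number is $n-k$.
\end{proof}

\end{document}
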